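\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{The optimal size of the singular set of weak solutions\\ of the complex Ginzburg--Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove partial regularity for every weak solution of
$$u_t-(1+i\beta)\Delta u+b|u|^{2\sigma}u=f,\qquad \re b\ge1,$$
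with bounded $b$ and $f$, in every dimension $n$ and for every power $\sigma>0$. The parabolic Assouad dimension of the singular set, and hence its box and Hausdorff dimensions, is locally strictly less than
$$n-\frac{q_\beta}{\sigma},\qquad q_\beta=\frac{2\sqrt{1+\beta^2}}{\sqrt{1+\beta^2}-1}>2 .$$
This improves the bound $n-2/\sigma$ of Yan, which concerns suitable weak solutions with $\sigma<2/n+1/2$. Conversely, every compact set of Assouad dimension less than $n-q_\beta/\sigma$ is the singular set of a solution for some bounded $b$. The number $q_\beta$ is also optimal among equations with constant coefficients.
\end{abstract}

\section{Introduction}

We consider the complex Ginzburg--Landau equation
\begin{equation}\label{CGL}
u_t-(1+i\beta)\Delta u+b|u|^{2\sigma}u=f\qquad\text{in } U\subset\R^n\times\R ,
\end{equation}
where $U$ is open, $u$ is complex valued, $n\ge1$, $\sigma>0$ and $\beta\in\R\setminus\{0\}$. The functions $b$ and $f$ are measurable and satisfy
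\begin{equation}\label{coef}
\re b\ge1,\qquad |b|\le\Lambda,\qquad f\in L^\infty(U).
\end{equation}
The classical equation has $b=1+i\gamma$ with a real constant $\gamma$. It often includes a driving term $\rho u$ on the right, with $\rho\in\R$. Locally in time this term is absorbed into $b$ by multiplying $u$ by a constant times $e^{-\rho t}$.

For $n=3$ and $\sigma=1$, equation \eqref{CGL} has the scaling of the Navier--Stokes equations and a similar energy identity, and it has long served as a model for them \cite{DGL,PS}. Its solutions are expected to develop singularities. Plech\'a\v{c} and \v{S}ver\'ak \cite{PS} found self-similar singularities numerically. In the limiting case $\re b=0$, Dahne and Figueras \cite{DF} proved that such singularities exist; see also \cite{DS} for non-uniqueness after blowup. Our subject is the size of the singular set $\Sing$, which consists of the points having no neighbourhood where $u$ is essentially bounded.

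Distances in space-time are always measured by $|(x,t)|=\max\{|x|,|t|^{1/2}\}$. The open ball of this metric with centre $z$ and radius $r$ is the cylinder $Q(z,r)$, and $Q(r)=Q(0,r)$. We put
\begin{equation}\label{qbeta}
m=\sqrt{1+\beta^2},\qquad q_\beta=\frac{2m}{m-1}=2+\frac{2}{m-1}.
\end{equation}
The following results are known for constant $b$.
\begin{itemize}
\item Doering, Gibbon and Levermore \cite{DGL}, and in local spaces Ginibre and Velo \cite{GV}: global weak solutions exist in all dimensions and for all powers.
\item Doering, Gibbon and Levermore \cite{DGL}: the $L^q$ norm of a smooth solution is controlled for $2\le q<q_\beta$. This gives global smooth solutions, whatever $\gamma$ is, when
\begin{equation}\label{DGL}
n\sigma<q_\beta .
\end{equation}
Further estimates give global smooth solutions in certain regions of the $(\beta,\gamma)$ plane.
\item Yan \cite{Yan}, in the form recalled in \cite[Section 1]{PS}: there are suitable weak solutions, and they satisfy
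\begin{equation}\label{Yan}
\mathcal P^{\,n-2/\sigma}(\Sing)=0,\qquad\text{provided}\quad \sigma<\frac2n+\frac12 .
\end{equation}
Here $\mathcal P$ denotes parabolic Hausdorff measure. This is the counterpart of the Caffarelli--Kohn--Nirenberg theorem \cite{CKN}.
\end{itemize}
As far as we know, two questions have remained open. Does partial regularity hold for all powers? And how large can $\Sing$ be: is the exponent $n-2/\sigma$, dictated by the energy, the right one? We answer both for the class \eqref{coef}.

A weak solution will be any distributional solution in $L^{2\sigma+2}_{\rm loc}$, and no energy inequality is assumed. We begin with a regularity criterion at one scale, which asks only for smallness in measure.

\begin{theorem}\label{epsthm}
There is $\eps=\eps(n,\sigma,\beta,\Lambda)\in(0,1)$ with the following property. If $u$ is a weak solution of \eqref{CGL}, \eqref{coef} in $Q(2)$ and
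\begin{equation}\label{small}
\|f\|_{\infty}\le\eps,\qquad \big|\{z\in Q(1):|u(z)|>\eps\}\big|\le\eps,
\end{equation}
then $|u|\le1$ almost everywhere in $Q(1/4)$.
\end{theorem}

\begin{remark}
By Chebyshev's inequality, the second condition in \eqref{small} follows from smallness of $u$ in $L^s(Q(1))$ for any $s>0$. Outside $\Sing$, linear theory shows that $u$ and $\nabla u$ are locally H\"older continuous.
\end{remark}

The main result bounds the number of cylinders needed to cover $\Sing$. We write $\dim_A$ for the parabolic Assouad dimension (Definition \ref{defdim}), which dominates the box and Hausdorff dimensions.

\begin{theorem}\label{dimthm}
There are $q>q_\beta$ and $C$, depending only on $n,\sigma,\beta,\Lambda$, with the following property. Let $u$ be a weak solution of \eqref{CGL}, \eqref{coef} in $U$. Suppose that $Q(z_0,4R)\subset U$ and $R^{2+1/\sigma}\|f\|_\infty\le\eps$. Then, for $0<r\le R$, the set $\Sing\cap Q(z_0,R/2)$ can be covered by at most
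$$C\,(R/r)^{\,n-q/\sigma}$$
cylinders of radius $r$. In particular, every nonempty compact set $K\subset\Sing$ satisfies
\begin{equation}\label{dimbound}
\dim_A K\le n-\frac q\sigma<n-\frac{q_\beta}{\sigma}.
\end{equation}
If $n\sigma\le q_\beta$, then $\Sing$ is empty and $|u|\le CR^{-1/\sigma}$ in $Q(z_0,R/2)$.
\end{theorem}

\begin{remark}
Since $q_\beta>2$, the bound \eqref{dimbound} is better than \eqref{Yan} for every $\beta$. The last assertion extends \eqref{DGL} to the endpoint and to all local weak solutions. For the cubic equation in three dimensions, there are no singular points if $|\beta|\le2\sqrt2$. Otherwise the box dimension of $K$ is less than
$$1-\frac{2}{\sqrt{1+\beta^2}-1},$$
and the box dimension of its projection on the time axis is less than half of this number.
\end{remark}

The next theorem shows that nothing more can be said.

\begin{theorem}\label{sharpthm}
Let $f=0$ and $U=\R^n\times\R$.
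\begin{enumerate}
\item[(i)] Let $K$ be a nonempty compact set with $\dim_AK<n-q_\beta/\sigma$. There are a bounded function $b$ with $\re b\ge1$ and a weak solution $u$ of \eqref{CGL}, both smooth outside $K$, such that
$$c\,\dist(z,K)^{-1/\sigma}\le|u(z)|\le C\dist(z,K)^{-1/\sigma}$$
for some $c,C>0$. In particular $\Sing=K$.
\item[(ii)] Let $j$ be an integer with $2\le j<n-q_\beta/\sigma$. For some real constant $\gamma$, equation \eqref{CGL} with $b=1+i\gamma$ has a time-independent weak solution whose singular set is a linear subspace of parabolic dimension $j$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{cor}
Let $f=0$.
\begin{enumerate}
\item[(i)] A nonempty compact set $K\subset U$ is the singular set of a weak solution, for some bounded $b$ with $\re b\ge1$, if and only if $\dim_AK<n-q_\beta/\sigma$.
\item[(ii)] All weak solutions are locally bounded, for all such $b$, if and only if $n\sigma\le q_\beta$.
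\item[(iii)] All time-independent weak solutions are locally bounded, for all constants $b=1+i\gamma$, if and only if $(n-2)\sigma\le q_\beta$.
\end{enumerate}
\end{coro}

\begin{remark}
The number $q_\beta$ cannot be increased in \eqref{dimbound} even for constant $b$. Indeed, given $n\ge3$ and $q'>q_\beta$, choose $\sigma$ with $q_\beta<(n-2)\sigma<q'$. Theorem \ref{sharpthm}(ii) then gives a singular set of dimension $2>n-q'/\sigma$.
\end{remark}

\begin{remark}
Two cases are not settled here. We do not determine the largest possible dimension for one prescribed constant $\gamma$, since the sets in Theorem \ref{sharpthm}(i) are realized with variable $b$. We also do not treat the undamped case $\re b=0$, which is allowed in the statement of \eqref{Yan} in \cite{PS}.
\end{remark}

We now describe the proofs. For Theorem \ref{epsthm}, we split $u$ into the potential of the nonlinear term and a bounded remainder. The damping term in the local energy identity controls the nonlinearity. An interpolation then shows that the potential is superlinearly small in $L^2$, however large $\sigma$ is. The resulting Morrey-type iteration is of a familiar kind; see \cite{Pa} for supercritical elliptic equations.

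Theorem \ref{dimthm} follows from Theorem \ref{epsthm} and the next estimate, in which the right-hand side does not depend on the solution.

\begin{prop}\label{intprop}
There are $q>q_\beta$ and $C$, depending only on $n,\sigma,\beta,\Lambda$, such that every weak solution of \eqref{CGL}, \eqref{coef} in $Q(4)$ with $\|f\|_\infty\le\eps$ satisfies
$$\iint_{Q(1)}|u|^{q+2\sigma}\,dz\le C.$$
\end{prop}

The natural test function is $|u|^{q-2}\bar u$, as in \cite{DGL}. It produces a nonnegative gradient term only for $q\le q_\beta$; this is the $L^q$-dissipativity, or $q$-ellipticity, condition of \cite{CM,CD}. To go past $q_\beta$, we use Theorem \ref{epsthm} to bound the gradient on the set $\{|u|>\lambda\}$ by the measure of a lower level set. As in Gehring's lemma \cite{Ge}, this allows a small loss to be absorbed. The absorption is carried out on nested cylinders by an iteration lemma, a device used for local energy bounds for the Navier--Stokes equations in \cite{GP,HWZ}.

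For Theorem \ref{sharpthm}, we take $u$ to be a complex power of a positive function $w$. Such powers occur in the pulses of Pereira and Stenflo \cite{PeS}, and related logarithmic phases in the linear counterexamples of \cite{Fr,Mo}. For one particular exponent, the real part of \eqref{CGL} becomes a \emph{backward} heat equation for $w$, which we solve by a potential. This exponent has real part exactly $1/q_\beta$.

Section 2 contains the definitions, the local energy identity and a decay estimate. Theorems \ref{epsthm}, \ref{dimthm} and \ref{sharpthm} are proved in Sections 3, 4 and 5.

\medskip\noindent
\textbf{Notations:} We write $z=(x,t)$, $a=1+i\beta$, $p=2\sigma+2$, $p'=p/(p-1)$ and $N=b|u|^{2\sigma}u$. The average of $g$ over $Q(z,r)$ is $\langle g\rangle_{z,r}$. The norm $\|f\|_\infty$ is taken over the whole domain of the solution. In Sections 2--4, the constants $c,C>0$ depend only on $n,\sigma,\beta,\Lambda$.

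\section{Preliminaries}

\begin{definition}\label{defdim}
The parabolic Assouad dimension $\dim_AK$ of a nonempty set $K\subset\R^n\times\R$ is the infimum of the numbers $D\ge0$ with the following property. There is a constant $C_D$ such that, for all $z\in K$ and $0<r\le R$, the set $K\cap Q(z,R)$ can be covered by at most $C_D(R/r)^D$ cylinders of radius $r$.
\end{definition}

\begin{definition}
A weak solution in $U$ is a function $u\in L^{p}_{\rm loc}(U)$ that satisfies \eqref{CGL} in the sense of distributions.
\end{definition}

The class \eqref{CGL}, \eqref{coef} is invariant, with the same $\Lambda$, under the scaling
\begin{equation}\label{scale}
u\mapsto r^{1/\sigma}u(x_0+rx,t_0+r^2t),\qquad f\mapsto r^{2+1/\sigma}f(x_0+rx,t_0+r^2t).
\end{equation}
The fundamental solution of $\partial_t-a\Delta$ is $\Gamma(x,t)=(4\pi at)^{-n/2}e^{-|x|^2/(4at)}\mathbf 1_{t>0}$. It is smooth away from the origin and satisfies $|\Gamma(z)|\le C|z|^{-n}$. Hence $\Gamma\in L^s_{\rm loc}$ for $1\le s<(n+2)/n$. If $v_t-a\Delta v=f$ in $Q(1/2)$, then
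\begin{equation}\label{interior}
\|v\|_{L^\infty(Q(1/4))}\le C\big(\|v\|_{L^1(Q(1/2))}+\|f\|_\infty\big).
\end{equation}
To see this, take $\zeta\in C_c^\infty(Q(1/2))$ equal to $1$ on $Q(3/8)$, and write
$$\zeta v=\Gamma*\big(\zeta f+(\zeta_t+a\Delta\zeta)v-2a\operatorname{div}(v\nabla\zeta)\big).$$

The first lemma shows that every weak solution satisfies a family of local energy identities.

\begin{lemma}\label{energy}
Let $u$ be a weak solution in $U$. Then $\nabla u\in L^2_{\rm loc}(U)$. Let $h:[0,\infty)\to(0,\infty)$ be smooth, and constant near $0$ and near $\infty$. Put
$$\Phi(s)=\int_0^sh(\tau)\tau\,d\tau,\qquad D_h=\re\big[a\,\nabla u\cdot\nabla\big(h(|u|)\bar u\big)\big].$$
Then, for every real $\phi\in C_c^\infty(U)$,
\begin{equation}\label{LEI}
\iint\phi\big(D_h+\re b\;h(|u|)|u|^p\big)
=\iint\Phi(|u|)\phi_t-h(|u|)\re(a\bar u\nabla u)\cdot\nabla\phi+\phi\,h(|u|)\re(f\bar u).
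\end{equation}
Moreover, if $\eta\ge0$ and $0\le sh'(s)\le(q_\beta-2+\eta)h(s)$ for all $s$, then
\begin{equation}\label{Dh}
D_h\ge-\eta|\beta|\,h(|u|)|\nabla u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Mollify in space and time. The smooth functions $u_\tau$ satisfy
$$\partial_tu_\tau-a\Delta u_\tau=f_\tau-N_\tau,$$
where $u_\tau\to u$ in $L^p_{\rm loc}$ and $f_\tau-N_\tau\to f-N$ in $L^{p'}_{\rm loc}$. Multiply by $\zeta^2\bar u_\tau$, with $\zeta$ a cutoff function, and take real parts. This shows that $\nabla u_\tau$ is bounded in $L^2_{\rm loc}$. Hence $\nabla u\in L^2_{\rm loc}$ and $\nabla u_\tau\to\nabla u$ in $L^2_{\rm loc}$.

Next multiply by $\phi\,h(|u_\tau|)\bar u_\tau$, take real parts and integrate by parts. The map $\xi\mapsto h(|\xi|)\bar\xi$ is smooth and has bounded derivative. Therefore $h(|u_\tau|)\bar u_\tau$ converges in $L^p_{\rm loc}$ and its gradient converges in $L^2_{\rm loc}$. Passing to the limit gives \eqref{LEI}.

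Where $u=0$ we have $D_h=h(0)|\nabla u|^2\ge0$. Elsewhere write $\bar u\nabla u/|u|=X+iY$ with real vectors $X,Y$. Then $X=\nabla|u|$ and $|\nabla u|^2=|X|^2+|Y|^2$. With $\kappa=|u|h'(|u|)/h(|u|)$, we find
$$D_h=h(|u|)\big[(1+\kappa)|X|^2-\kappa\beta\,X\cdot Y+|Y|^2\big].$$
The bracket is nonnegative when $\beta^2\kappa^2\le4(1+\kappa)$. This holds for $0\le\kappa\le q_\beta-2$, because $q_\beta-2=2/(m-1)$ is the positive root of $\beta^2\kappa^2=4(1+\kappa)$. Increasing $\kappa$ by at most $\eta$ lowers the bracket by at most $\eta|\beta||X||Y|$. This proves \eqref{Dh}.
\end{proof}

For a cylinder $Q(z,r)\subset U$ we set
$$A(z,r)=\langle|u|^2\rangle_{z,r}^{1/2}+r^2\|f\|_\infty .$$
The product $r^{1/\sigma}A(z,r)$ is invariant under \eqref{scale}. The second estimate below is a universal bound of a well-known type; compare \cite{Br,GV}.

\begin{lemma}\label{cacc}
If $u$ is a weak solution in $U\supset Q(z,2r)$, then
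\begin{equation}\label{cacc1}
\big\langle|\nabla u|^2+|u|^p\big\rangle_{z,r}\le Cr^{-2}A(z,2r)^2 .
\end{equation}
If also $r^{2+1/\sigma}\|f\|_\infty\le1$, then
\begin{equation}\label{cacc2}
\big\langle|\nabla u|^2+|u|^p\big\rangle_{z,r}\le Cr^{-p/\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $z=0$ and $r=1$. Let $\zeta\in C_c^\infty(Q(2))$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $Q(1)$. Fix an integer $l\ge2+2/\sigma$. We use \eqref{LEI} with $h=1$ and $\phi=\zeta^l$. Young's inequality gives
$$\iint\zeta^l\Big(\frac12|\nabla u|^2+|u|^p\Big)\le C\iint\zeta^{l-2}|u|^2+C\|f\|_\infty^2,$$
which implies \eqref{cacc1}. By the choice of $l$, we have $\zeta^{l-2}|u|^2\le(\zeta^l|u|^p)^{2/p}$. Since $p>2$, a second use of Young's inequality absorbs this term into the left side. This gives \eqref{cacc2}.
\end{proof}

We shall use the following standard iteration lemma.

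\begin{lemma}[{\cite[Chapter V, Lemma 3.1]{Gi}}]\label{iter}
Let $I$ be a bounded nonnegative function on $[1,2]$, and let $B,L\ge0$. Suppose that
$$I(\rho)\le\tfrac12I(\rho')+B(\rho'-\rho)^{-L}\qquad\text{for all }1\le\rho<\rho'\le2 .$$
Then $I(1)\le C(L)B$.
\end{lemma}

The last lemma of this section contains the decomposition of $u$ and the decay estimate.

\begin{lemma}\label{decay}
Let $u$ be a weak solution in $U\supset Q(1)$ with $A:=A(0,1)\le1$. Write $u=u_1+u_2$, where $u_1=-\Gamma*(N\mathbf 1_{Q(1/2)})$. Then
\begin{equation}\label{u2}
\|N\|_{L^{p'}(Q(1/2))}+\|u_2\|_{L^\infty(Q(1/4))}\le CA .
\end{equation}
Moreover, there are $\mu,C_0>0$, depending only on $n,\sigma,\beta,\Lambda$, such that
\begin{equation}\label{dec}
A(0,\vartheta)\le C_0\big(1+\vartheta^{-(n+2)/2}A^{\mu}\big)A\qquad\text{for }0<\vartheta\le1/4 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cacc1},
\begin{equation}\label{pp}
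\|u\|_{L^p(Q(1/2))}\le CA^{2/p},\qquad \|N\|_{L^{p'}(Q(1/2))}\le CA^{2/p'} .
\end{equation}
Note that $2/p<1<2/p'$. Fix $s\in(p',2)$ with $1/p'-1/s<2/(n+2)$. Young's convolution inequality gives
\begin{equation}\label{u1s}
\|u_1\|_{L^s(Q(1/2))}\le CA^{2/p'}\le CA .
\end{equation}
The function $u_2$ solves $\partial_tu_2-a\Delta u_2=f$ in $Q(1/2)$, and its $L^1$ norm there is at most $CA$. Thus \eqref{u2} follows from \eqref{interior} and \eqref{pp}. Since $u_1=u-u_2$, we also obtain
\begin{equation}\label{u1p}
\|u_1\|_{L^p(Q(1/4))}\le CA^{2/p}.
\end{equation}

Define $\theta\in(0,1)$ by $1/2=\theta/s+(1-\theta)/p$. Since $s>p'$, we have $\theta>1/2$. Interpolating between \eqref{u1s} and \eqref{u1p}, we get
$$\|u_1\|_{L^2(Q(1/4))}\le CA^{2\theta/p'+2(1-\theta)/p}=CA^{1+\mu},\qquad \mu=(2\theta-1)\Big(\frac1{p'}-\frac1p\Big)>0 .$$
Together with \eqref{u2}, this gives \eqref{dec}.
\end{proof}

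\section{Proof of Theorem \ref{epsthm}}

Put $A_0=A(0,1)$. By \eqref{small}, \eqref{cacc2} and H\"older's inequality,
$$\iint_{Q(1)}|u|^2\le\eps^2|Q(1)|+C\eps^{1-2/p}.$$
Hence $A_0$ is as small as we wish if $\eps$ is small. It is therefore enough to prove that $|u|\le CA_0$ in $Q(1/4)$ when $A_0$ is small.

Choose $\vartheta\le1/4$ with $2C_0\le\vartheta^{-1/p}$. Then choose $\eps_0\le1$ with $\vartheta^{-(n+2)/2}\eps_0^\mu\le1$. After scaling, \eqref{dec} says that
$$r^{1/\sigma}A(z,r)\le\eps_0\quad\Longrightarrow\quad A(z,\vartheta r)\le\vartheta^{-1/p}A(z,r).$$
Since $1/p<1/\sigma$, the hypothesis of this implication then holds again at radius $\vartheta r$. For $z\in Q(1/4)$ we have $A(z,1/2)\le CA_0$. So if $A_0$ is small, we may iterate from $r=1/2$ and obtain
$$A(z,r)\le CA_0\,r^{-1/p}\qquad\text{for } z\in Q(1/4),\ 0<r\le1/2 .$$
For $r\le1/4$, H\"older's inequality and \eqref{cacc1} now give
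$$\langle|N|\rangle_{z,r}\le C\langle|u|^p\rangle_{z,r}^{1/p'}\le C\big(A_0^2\,r^{-2-2/p}\big)^{1/p'}\le CA_0\,r^{-2+2/p^2}.$$

Decompose $u=u_1+u_2$ as in Lemma \ref{decay}. We use $|\Gamma(z)|\le C|z|^{-n}$ on dyadic shells around a point $z\in Q(1/4)$, and find
$$|u_1(z)|\le C\sum_{j\ge2}2^{-2j}\langle|N|\rangle_{z,2^{-j}}+C\|N\|_{L^1(Q(1/2))}\le CA_0 .$$
By \eqref{u2}, the same bound holds for $u_2$. This completes the proof. \qed

\section{Proof of Theorem \ref{dimthm}}

Until the final step of this section, $u$ is a weak solution in $Q(4)$ with $\|f\|_\infty\le\eps$. Let $z\in Q(2)$, $0<r\le1$ and $\lambda=r^{-1/\sigma}$. The estimate \eqref{cacc2} gives
\begin{equation}\label{upper}
\iint_{Q(z,r)}|\nabla u|^2+|u|^p\le C\lambda^pr^{n+2}.
\end{equation}
The scaled contrapositive of Theorem \ref{epsthm} reads
\begin{equation}\label{lower}
\|u\|_{L^\infty(Q(z,r/4))}>\lambda\quad\Longrightarrow\quad\big|Q(z,r)\cap\{|u|>\eps\lambda\}\big|>\eps r^{n+2}.
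\end{equation}
Combining the two, we control the gradient on level sets.

\begin{lemma}\label{level}
For $1\le\rho<\rho'\le2$ and $\lambda\ge(\rho'-\rho)^{-1/\sigma}$,
$$\iint_{Q(\rho)\cap\{|u|>\lambda\}}|\nabla u|^2\le C\lambda^p\,\big|Q(\rho')\cap\{|u|>\eps\lambda\}\big| .$$
\end{lemma}

\begin{proof}
Let $r=\lambda^{-\sigma}$, so that $r\le\rho'-\rho$. Take a maximal family of points $z_j\in Q(\rho)$ at mutual distances at least $r/4$. The cylinders $Q(z_j,r/4)$ cover $Q(\rho)$. The cylinders $Q(z_j,r)$ lie in $Q(\rho')$ and have bounded overlap. Suppose that $Q(z_j,r/4)$ meets $\{|u|>\lambda\}$ in a set of positive measure. Then \eqref{upper} and \eqref{lower} give
$$\iint_{Q(z_j,r/4)}|\nabla u|^2\le C\lambda^pr^{n+2}\le C\eps^{-1}\lambda^p\,\big|Q(z_j,r)\cap\{|u|>\eps\lambda\}\big| .$$
Summing over these $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{intprop}]
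Let $q=q_\beta+\eta$, where $\eta\in(0,1]$ will be chosen below. For $M>2$, take $\chi\in C_c^\infty((1,\infty))$ with $0\le\chi\le1$ and $\chi=1$ on $[2,M]$. Define
$$h(s)=\exp\Big((q-2)\int_0^s\chi(\tau)\frac{d\tau}{\tau}\Big).$$
This function is admissible in \eqref{LEI} and \eqref{Dh}. It is bounded and nondecreasing, and it equals $1$ on $[0,1]$. Moreover,
\begin{equation}\label{hprop}
h(ts)\le t^{q-2}h(s)\quad(t\ge1),\qquad h(s)\ge(s/2)^{q-2}\quad(2\le s\le M).
\end{equation}
In particular $h(s)\le s^{q-2}$ for $s\ge1$. For $1\le\rho\le2$ put
$$I(\rho)=\iint_{Q(\rho)}h(|u|)|u|^p,\qquad J(\rho)=\iint_{Q(\rho)}h(|u|)|\nabla u|^2 .$$
Both are bounded functions of $\rho$, because $h$ is bounded. No constant below depends on $M$.

\emph{Step 1: $J$ is controlled by $I$.} Let $1\le\rho<\rho'\le2$ and $\lambda_0=(\rho'-\rho)^{-1/\sigma}\ge1$. We have
$$h(|u|)\le h(\lambda_0)+\int_{\lambda_0}^\infty h'(\lambda)\mathbf 1_{\{|u|>\lambda\}}\,d\lambda .$$
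Also $\iint_{Q(2)}|\nabla u|^2+|u|^p\le C$, by \eqref{upper} with $r=1$ and a finite covering. Lemma \ref{level} and Fubini's theorem therefore give
\begin{align*}
J(\rho)&\le C\lambda_0^{q-2}+C\iint_{Q(\rho')}\int_0^{|u|/\eps}h'(\lambda)\lambda^p\,d\lambda\,dz\\
&\le C\lambda_0^{q-2}+C\iint_{Q(\rho')}h(|u|/\eps)\,(|u|/\eps)^p\,dz .
\end{align*}
By \eqref{hprop}, we conclude that
\begin{equation}\label{JI}
J(\rho)\le C_1I(\rho')+C(\rho'-\rho)^{-(q-2)/\sigma}.
\end{equation}
Since $q\le q_\beta+1$, the constant $C_1$ can be taken independent of $\eta$. We now fix
$$\eta=\min\Big\{1,\frac1{4C_1(1+|\beta|)}\Big\}.$$

\emph{Step 2: absorption.} Let $1\le\rho<\rho'\le2$, $d=\rho'-\rho$ and $\rho''=(\rho+\rho')/2$. Take $\phi\in C_c^\infty(Q(\rho''))$ with
$$0\le\phi\le1,\qquad \phi=1\text{ on }Q(\rho),\qquad |\nabla\phi|\le C/d,\qquad|\phi_t|\le C/d^2 .$$
We insert $\phi$ in \eqref{LEI}. Using \eqref{Dh}, $\Phi(s)\le h(s)s^2$ and $h(s)s\le h(s)s^2+1$, we obtain
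\begin{align*}
I(\rho)&\le\eta|\beta|J(\rho'')+C\iint_{Q(\rho'')}h(|u|)\Big(\frac{|u|^2}{d^2}+\frac{|u||\nabla u|}{d}+|u|\Big)\\
&\le\eta(1+|\beta|)J(\rho'')+\frac{C_2}{d^2}\iint_{Q(\rho'')}h(|u|)|u|^2+C .
\end{align*}
Apply \eqref{JI} with the radii $\rho''$ and $\rho'$. By the choice of $\eta$, the first term on the right is at most $\frac14I(\rho')+Cd^{-(q-2)/\sigma}$. For the second term, we distinguish whether $|u|^{2\sigma}$ exceeds $4C_2d^{-2}$ or not, and find
$$\frac{C_2}{d^2}h(|u|)|u|^2\le\frac14h(|u|)|u|^p+Cd^{-2-q/\sigma}.$$
Altogether,
$$I(\rho)\le\tfrac12I(\rho')+C(\rho'-\rho)^{-2-q/\sigma}.$$
Lemma \ref{iter} yields $I(1)\le C$. Since $q-2+p=q+2\sigma$, it follows from \eqref{hprop} that
$$\iint_{Q(1)\cap\{2\le|u|\le M\}}|u|^{q+2\sigma}\le C .$$
Letting $M\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimthm}]
By \eqref{scale} we may assume that $z_0=0$ and $R=1$. Let $z\in Q(1/2)$ and $0<r\le1$. By \eqref{lower}, applied at radius $r/2$,
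\begin{equation}\label{cost}
\|u\|_{L^\infty(Q(z,r/8))}>(r/2)^{-1/\sigma}\quad\Longrightarrow\quad\iint_{Q(z,r/2)}|u|^{q+2\sigma}\ge c\,r^{n-q/\sigma}.
\end{equation}
The hypothesis of \eqref{cost} holds at every singular point, for every $r$. Take a maximal family of points $z_j\in\Sing\cap Q(1/2)$ at mutual distances at least $r$. The cylinders $Q(z_j,r)$ cover $\Sing\cap Q(1/2)$, while the cylinders $Q(z_j,r/2)$ are disjoint and lie in $Q(1)$. By \eqref{cost} and Proposition \ref{intprop}, there are at most $Cr^{-(n-q/\sigma)}$ such points. This is the covering estimate.

If $n<q/\sigma$, the conclusion of \eqref{cost} contradicts Proposition \ref{intprop} for a small $r$ that depends only on $n,\sigma,\beta,\Lambda$. Hence $|u|\le C$ in $Q(1/2)$. This applies in particular when $n\sigma\le q_\beta$.

Finally, return to a general domain $U$ and let $K\subset\Sing$ be nonempty and compact. Then $D:=n-q/\sigma\ge0$ by the preceding paragraph. There is $R_0>0$ such that the covering estimate applies to all $z_0\in K$ and all $R\le2R_0$. This verifies the condition in Definition \ref{defdim} for radii up to $R_0$. It extends to larger radii because $K$ is covered by finitely many cylinders of radius $R_0$ centred in $K$. Thus $\dim_AK\le D$.
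\end{proof}

\section{Proof of Theorem \ref{sharpthm}}

In this section we put
$$k=\frac{q_\beta}{\sigma},\qquad \omega=\frac{1+m}{\beta},\qquad \nu=\frac{1+i\omega}{q_\beta}.$$
Constants may now depend on $K$, and $F\approx G$ means $cG\le F\le CG$. Both constructions rest on the following identity.

\begin{lemma}\label{power}
If $w$ is smooth and positive and $v=w^\nu$, then $|v|^{2\sigma}=w^{2/k}$ and
$$\re\frac{a\Delta v-v_t}{v}=-\frac{w_t+m\Delta w}{q_\beta\,w}.$$
\end{lemma}

\begin{proof}
The first claim holds because $\re\nu=1/q_\beta$. For the second, we compute
\begin{equation}\label{quot}
\frac{a\Delta v-v_t}{v}=a\nu\frac{\Delta w}{w}+a\nu(\nu-1)\frac{|\nabla w|^2}{w^2}-\nu\frac{w_t}{w}.
\end{equation}
We have $\beta\omega=1+m$ and $\omega^2=(m+1)/(m-1)$. Hence
$$\re(a\nu)=\frac{1-\beta\omega}{q_\beta}=-\frac m{q_\beta},\qquad
\re(a\nu^2)=\frac{1-\omega^2-2\beta\omega}{q_\beta^2}=-\frac{2m^2}{(m-1)q_\beta^2}=-\frac m{q_\beta}.$$
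So the coefficient of the gradient term in \eqref{quot} is purely imaginary, and the identity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpthm}(i)]
Let $\delta(z)=\dist(z,K)$, and fix $D$ with $\dim_AK<D<n-k$.

\emph{Step 1: integrability of the distance.} We claim that $|K|=0$ and
\begin{equation}\label{aikawa}
\iint_{Q(z,R)}\delta^{-k-2}\le CR^{n-k}\qquad\text{for all } z \text{ and all } R>0 .
\end{equation}
This link between Assouad dimension and integrability is known \cite{LT}; we include the short proof. If $\delta(z)\ge2R$, then $\delta\ge R$ on $Q(z,R)$ and \eqref{aikawa} is clear. Otherwise choose $z'\in K$ with $|z-z'|<2R$. Then $\delta<3R$ on $Q(z,R)$. For $r\le3R$, the set $Q(z,R)\cap\{\delta<r\}$ lies within distance $r$ of $K\cap Q(z',6R)$. Therefore
$$\big|Q(z,R)\cap\{\delta<r\}\big|\le C(R/r)^Dr^{n+2}.$$
Letting $r\to0$ gives $|K|=0$. Multiplying by $r^{-k-2}$ and summing over $r=3\cdot2^{-j}R$, $j\ge0$, gives \eqref{aikawa}, because $n-k-D>0$.

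\emph{Step 2: a backward heat potential.} Let $\psi\in C_c^\infty(Q(1))$ be nonnegative with integral one. Put $\psi_r(x,t)=r^{-n-2}\psi(x/r,t/r^2)$ and $\chi_r=\psi_r*\mathbf 1_{\{\delta<2r\}}$. Then $\chi_r=1$ on $\{\delta\le r\}$ and $\chi_r=0$ on $\{\delta\ge3r\}$. Also $|\partial_x^\alpha\partial_t^l\chi_r|\le C_{\alpha,l}\,r^{-|\alpha|-2l}$. Thus the function
$$g=\sum_{j\in\mathbb Z}2^{-j(k+2)}\chi_{2^j}$$
is smooth outside $K$ and satisfies
$$g\approx\delta^{-k-2},\qquad|\nabla g|\le C\delta^{-k-3},\qquad|g_t|\le C\delta^{-k-4}.$$
Let $G(x,t)=(4\pi mt)^{-n/2}e^{-|x|^2/(4mt)}$, and define
$$w(x,t)=\int_t^\infty\!\!\int_{\R^n}G(x-y,\tau-t)\,g(y,\tau)\,dy\,d\tau .$$

Fix $z\notin K$. Since $0\le G(\zeta)\le C|\zeta|^{-n}$, we have
$$w(z)\le C\sum_{R\in2^{\mathbb Z}}R^{-n}\iint_{Q(z,R)}\delta^{-k-2}.$$
The terms with $R\le\delta(z)/2$ are at most $CR^2\delta(z)^{-k-2}$. The other terms are at most $CR^{-k}$, by \eqref{aikawa}. Hence $w(z)\le C\delta(z)^{-k}$. For the reverse bound, we keep only the part of the integral where $|y-x|<\delta(z)/2$ and $\delta(z)^2/8<\tau-t<\delta(z)^2/4$. There $G\ge c\delta(z)^{-n}$ and $g\ge c\delta(z)^{-k-2}$, so that $w(z)\ge c\delta(z)^{-k}$.

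In particular $w$ is locally integrable. By Fubini's theorem it satisfies
$$-(w_t+m\Delta w)=g$$
in the sense of distributions, so it is smooth outside $K$. We apply the interior Schauder estimates for the heat equation, with time reversed, on $Q(z,\delta(z)/2)$. In summary,
\begin{equation}\label{west}
w\approx\delta^{-k},\qquad|\nabla w|\le C\delta^{-k-1},\qquad|\nabla^2w|+|w_t|\le C\delta^{-k-2}.
\end{equation}

\emph{Step 3: the solution.} Let $v=w^\nu$. For a constant $c_0>0$, define outside $K$
$$u=c_0v,\qquad b=\frac{a\Delta v-v_t}{c_0^{2\sigma}|v|^{2\sigma}v}.$$
Then \eqref{CGL} holds classically outside $K$, with $f=0$. By Lemma \ref{power}, \eqref{quot} and \eqref{west},
$$|v|^{2\sigma}\approx\delta^{-2},\qquad\Big|\frac{a\Delta v-v_t}{v}\Big|\le C\delta^{-2},\qquad\re\frac{a\Delta v-v_t}{v}=\frac{g}{q_\beta w}\ge c\,\delta^{-2}.$$
So $b$ is bounded, and $\re b\ge1$ if $c_0$ is small enough. Moreover $|u|\approx\delta^{-1/\sigma}$.

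It remains to check the equation across $K$. Since $q_\beta>2$, we have $2/\sigma<k$. Hence $|u|^p\approx\delta^{-2-2/\sigma}$ is locally integrable, by \eqref{aikawa}. Let $\phi$ be a test function and $r\le1$. The weak formulation holds for $\phi(1-\chi_r)$, which vanishes near $K$. The contribution of $\phi\chi_r$ is bounded by
$$C_\phi\iint_{\{\delta<3r\}}\big(r^{-2}|u|+|u|^{2\sigma+1}\big)\le C_\phi\iint_{\{\delta<3r\}}\delta^{-2-1/\sigma},$$
and this tends to $0$ as $r\to0$. Thus $u$ is a weak solution in $\R^n\times\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpthm}(ii)]
Let $\ell=n+2-j$, so that $k+2<\ell\le n$. Put $y=(x_1,\dots,x_\ell)$, $w=|y|^{-k}$ and $v=w^\nu$. Then $|v|^{2\sigma}=|y|^{-2}$. By homogeneity and radial symmetry, $a\Delta v=b_0|y|^{-2}v$ for $y\ne0$, with a complex constant $b_0$. Since $-\Delta w=k(\ell-2-k)|y|^{-2}w$, Lemma \ref{power} gives
$$\re b_0=\frac{m\,k(\ell-2-k)}{q_\beta}>0 .$$
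Therefore $u=(\re b_0)^{1/(2\sigma)}v$ solves \eqref{CGL} for $y\neq0$, with $f=0$ and $b=b_0/\re b_0=1+i\gamma$. We have $2+2/\sigma<2+k<\ell$, so $u\in L^p_{\rm loc}$. The cutoff argument of Step 3, with $\delta=|y|$ and a cutoff depending only on $y$, shows that $u$ is a weak solution everywhere. Its singular set is $\{y=0\}\subset\R^n\times\R$, which has parabolic dimension $n-\ell+2=j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) combines \eqref{dimbound} with Theorem \ref{sharpthm}(i). Part (ii) follows from Theorem \ref{dimthm}, and from Theorem \ref{sharpthm}(i) with $K$ a single point. For (iii), a nonempty singular set of a time-independent solution contains a segment parallel to the time axis. Such a segment has parabolic dimension $2$, which contradicts \eqref{dimbound} if $(n-2)\sigma\le q_\beta$. If $(n-2)\sigma>q_\beta$, we apply Theorem \ref{sharpthm}(ii) with $j=2$.
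\end{proof}

\end{document}
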